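# A Shelah–Spencer theorem for relational Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a convergence law for sparse relational Bayesian networks of any depth and arity. Both the network and the query may use quantifiers, counts, conditional averages and noisy-or. The only hypothesis is an arithmetic condition on the decay exponents of the probabilities, and this condition is sharp. As a consequence, all such networks with rational powers obey the first-order zero–one law at inverse temperature τ if and only if τ is transcendental. The proof determines the asymptotic size of every definable set in a sparse random expansion of a base structure, which may be a pure set, a finite field or a finite simple group of fixed Lie type.

## 1. Introduction

A relational Bayesian network generates a random structure one relation at a time. The probability of each new fact is computed from the earlier relations by a formula with aggregation functions. The basic question is whether queries converge as the domain grows. One wants to allow sparse relations, dependence between relations, quantifiers, and averages over sparse sets such as neighbourhoods. Previous theorems cover only some of these features at once.

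* **Networks with quantifiers.** Jaeger [J] proved first-order convergence for networks with exponentially convergent combination functions, which exclude the mean. Koponen [K20] and Koponen and Weitkämper [KW23] treated lifted Bayesian networks, whose conditional probabilities are finitely many constants.
* **Sparse networks without quantifiers.** Koponen and Weitkämper [KW24] proved convergence when all aggregation functions are continuous. This excludes quantifiers, and their theorem on conditional frequencies assumes that the limiting frequencies exist. Versions over base structures appear in [K24, KT].
* **One sparse random graph.** For 0 < α < 1, Shelah and Spencer [SS] proved that $G(n,n^{-\alpha})$ obeys the zero–one law exactly when α is irrational. Benedikt and Zhukovskii [BZ] recently extended the irrational case to terms with sums, averages and maxima, a case left open in [ABL].
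* **Sparse expansions.** Baldwin [B] treated $G(n,n^{-\alpha})$ over a successor relation. Shelah [Sh] proposed an axiomatic framework for first-order zero–one laws, designed to persist when further sparse relations are drawn. This is the closest antecedent of Theorem 5.

Theorem 1 below allows all four features together. Theorem 2 shows that its hypothesis holds for every network at all but countably many temperatures. Theorem 3 shows that the hypothesis is sharp. The main tool is Theorem 5, which gives the size of every definable set, with its leading constant, and tolerates dependent errors in the probabilities.

The proofs are self-contained. They build on the distinction between rigid and safe extensions [SS, Sp, BS] and on moment conditions of the kind used in [KV]. The counterexamples use the idea of simulating second-order logic on small sets [SS, CHS].

## 2. Definitions and results

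The parameter $n$ ranges over an infinite set of positive integers. Letters $x,y,z,a,b,u$ may denote tuples. "Whp" means with probability tending to 1.

### 2.1 Bases

A *class* $\mathcal K$ is a sequence of sets $\mathcal K_n$ of finite structures in one countable language. A statement holds *on* $\mathcal K$ if it holds for all large $n$, all structures in $\mathcal K_n$ and all parameter values. Asymptotic notation is uniform in the structure and the parameters.

*Pieces* are the parts of a finite partition of the parameter tuples by parameter-free first-order formulas. We ignore pieces that are eventually empty. A *step function* is constant on each piece of such a partition. A function $f\ge0$ is *piecewise monomial* if on each piece either $f=0$, or $f\sim cn^d$ for constants $c>0$ and $d$.

We call $\mathcal K$ a *power-law class* if every first-order counting function $b\mapsto\#\{x:\varphi(x,b)\}$ is piecewise monomial. The exponents $d$ of these functions are its *dimensions*. This is a special case of a multidimensional asymptotic class [AMSW].

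A **base** is a sequence $(M_n)$ of finite $L$-structures that forms a power-law class with dimensions in a well-ordered set $D\subseteq[0,\infty)$. Examples are:

* the pure sets $[n]$, with $D=\mathbb N$;
* the finite fields $\mathbb F_n$, with $D=\mathbb N$ [CDM];
* cyclic groups [MS], and finite simple groups of a fixed Lie type [R], where $n$ is the order and $D=\frac1N\mathbb N$ for a suitable $N$.

A set of positive reals is **non-resonant** if no nonempty finite sum of its elements, with repetitions allowed, lies in $D$. Over pure sets, $\{\alpha\}$ is non-resonant exactly when α is irrational.

### 2.2 The language

We define three kinds of expression simultaneously. First-order formulas, read as 0/1-valued functions, belong to all three. An aggregation ranges over the tuples $x$ satisfying an arbitrary first-order formula $\chi(x,y)$, and has value 0 if there are none.

**Weights** take values in $[0,\infty)$. They include positive constants, $n$, and $\delta+\varphi$ for $\delta>0$ and a query $\varphi$. They are closed under addition, multiplication, real powers $t^\gamma$ (with $0^\gamma=0$), and aggregation by sum, max and min.

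**Probability terms** take values in $[0,1]$. They include constants, $n^{-\gamma}$ for $\gamma>0$, and $t/(t+t')$ for weights $t,t'$ (with $0/0=0$). They are closed under $\theta\theta'+(1-\theta)\theta''$, binary max, and aggregation by mean, max, min and noisy-or, which is $1-\prod_x(1-\theta(x))$.

**Queries** take values in $[0,1]$. They include probability terms, and $g(t_1,\dots,t_k)$ for weights $t_i$ and continuous $g:[0,\infty]^k\to[0,1]$. They are closed under aggregation by max, min and every continuous aggregation function.

Continuity of an aggregation function is meant as in [KW24]. Such a function takes one or more finite sequences in $[0,1]$, is symmetric in each, and is continuous for fixed lengths. It also has a limit whenever the lengths tend to infinity and all entries cluster at finitely many given values with given limiting proportions, possibly zero. The limit depends only on these values and proportions.

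By using the weights $1+\varphi$, one sees that queries are closed under all continuous connectives. So they contain the logic $coPLA^+$ of [KW24], extended by quantifiers and conditional aggregation. Probability terms contain Jaeger's probability formulas built from mean, max, min and noisy-or. They also contain every query whose values lie in some interval $[\delta,1-\delta]$ with $\delta>0$.

### 2.3 Networks

A **network** over a base is a list of new relation symbols $R_1,\dots,R_m$ of positive arity, with probability terms $\theta_i$ in the language $L\cup\{R_1,\dots,R_{i-1}\}$. For $\tau>0$ put
$$\theta^{[\tau]}=\frac{\theta^\tau}{\theta^\tau+(1-\theta)^\tau}.$$
At *inverse temperature* τ, the network generates a random expansion $B_n$ of $M_n$. Given the earlier relations, the facts $R_i(a)$ hold independently with probabilities $\theta_i^{[\tau]}(a)$. The usual semantics is $\tau=1$. In general, τ multiplies all log-odds.

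A number $\beta>0$ is an *exponent* of layer $i$ if, for every $\varepsilon>0$, the probability that some $a$ satisfies
$$n^{-\beta-\varepsilon}\le\min\bigl(\theta_i^{[\tau]}(a),\,1-\theta_i^{[\tau]}(a)\bigr)\le n^{-\beta+\varepsilon}$$
does not tend to 0. The network is *non-resonant* at τ if the set of exponents of all its layers is non-resonant.

**Theorem 1 (convergence).** *For every non-resonant network over a base, there is a power-law class $\mathcal K$ with $B_n\in\mathcal K_n$ whp, and the following hold.*

1. *On $\mathcal K$, every weight is piecewise monomial, and every query is a step function up to $o(1)$.*
2. *For every first-order formula $\pi(y)$ there is a step function $\lambda$, definable in the base, with $\Pr[B_n\models\pi(b)]=\lambda(b)+o(1)$.*
3. *The same $\mathcal K$ and the same functions $\lambda$ work for a network in which each probability is a first-order case distinction between values of the forms $0$, $1$, $c$, $cn^{-\beta}$ and $1-cn^{-\beta}$.*

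*Over pure sets, every first-order sentence has limiting probability 0 or 1. Every closed query converges in probability to a constant, and every query at a fixed tuple converges in distribution to a finitely supported law.*

Part 1 also covers the conditional probability logic of [K20, KW24], including its quantifiers. Choose the thresholds in a formula from the inside out. If each avoids a certain finite set, the formula is equivalent on $\mathcal K$ to a first-order formula.

**Theorem 2 (generic temperatures).** *Given any network over a base, let $\Gamma$ be the countable field generated by $D$ and the powers γ occurring in the network. The network is non-resonant at every $\tau>0$ that is transcendental over $\Gamma$.*

Say that a sentence *oscillates* if its probability has lower limit 0 and upper limit 1.

**Theorem 3 (sharpness).** *Consider the pure sets $[n]$, $n\ge1$.*

1. *For every resonant set of positive reals, some network at $\tau=1$ has all its exponents in this set and has an oscillating first-order sentence.*
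2. *For every algebraic $\tau>0$, some network with integer powers has an oscillating first-order sentence at τ.*

Theorems 1–3 together give the following.

**Corollary 4.** *For $\tau>0$ and networks with rational powers over pure sets, the following are equivalent: τ is transcendental; every network obeys the first-order zero–one law at τ; every network obeys the first-order convergence law at τ.*

### 2.4 Random expansions

Fix a base and finitely many new relation symbols $P_j$ of positive arity, called *coins*, with numbers $\beta_j\ge0$. A *site* is a pair $s=(j,a)$, and it is *open* if $P_j(a)$ holds. It is *sparse* if $\beta_j>0$ and *dense* otherwise. Put $\beta(s)=\beta_j$, and $\beta(S)=\sum_{s\in S}\beta(s)$ for a set $S$ of sites. A set is open if all its sites are.

An *envelope* consists of sequences $0<p_j^-\le p_j^+<1$ with
$$p_j^\pm=n^{-\beta_j+o(1)},\qquad 1-p_j^+=n^{o(1)}.$$
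It is *sharp* if $p_j^\pm\sim c_jn^{-\beta_j}$, where $c_j>0$, and $c_j<1$ for dense coins.

Let $\xi_s$ be independent and uniform on $[0,1]$. An expansion of $M_n$ is *compatible* with ξ if each site $s=(j,a)$ is open when $\xi_s\le p_j^-$ and closed when $\xi_s>p_j^+$. A random expansion *fits* the envelope if it can be coupled with ξ so that it is compatible whp. Its sites need not be independent.

For a sharp envelope, $f\approx n^d$ means that $f\sim cn^d$ for some constant $c>0$. For a general envelope it means $f=n^{d+o(1)}$.

**Theorem 5.** *Suppose the positive $\beta_j$ form a non-resonant set. There is a class $\mathcal G$ such that every random expansion $A_n$ fitting the envelope lies in $\mathcal G_n$ whp, and the following hold.*

1. *On $\mathcal G$, every first-order counting function is, on each of finitely many pieces, either $0$ or $\approx n^d$ with $d\in D-\sum_j\mathbb N\beta_j$. In particular, $\mathcal G$ is a power-law class if the envelope is sharp.*
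2. *If the envelope is sharp, then for each formula $\varphi(y)$ we have $\Pr[A_n\models\varphi(b)]=\lambda(b)+o(1)$. Here $\lambda$ is a step function definable in the base, and it is the same for all $A_n$ fitting the envelope.*
3. *If there are no dense coins, or if $\varphi$ is a sentence over pure sets, then the conclusion of part 2 holds for every envelope, with $\lambda\in\{0,1\}$.*

We note two consequences that do not involve networks.

*Finite fields.* Let $P\subseteq\mathbb F_q$ contain each element independently with probability $q^{-\alpha}$, where $\alpha>0$ is irrational. Then every sentence about $(\mathbb F_q,+,\cdot,P)$ is whp equivalent to a fixed sentence of the language of rings.

*Undirected models.* On $[n]$, let $\Pr[A]\propto e^{\mathcal H_n(A)}\prod_jn^{-\beta_j|P_j^A|}$, where changing one site changes $\mathcal H_n$ by $o(\log n)$. The probability that a site is open, given all other sites, lies in an envelope. By averaging, so does its probability given any subset of the other sites. Revealing the sites one at a time then shows that $A$ fits the envelope. So these Gibbs measures obey the zero–one law whenever the positive $\beta_j$ are non-resonant.

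## 3. The probabilistic input

In Sections 3 and 4, *definable* means definable in the base. Write $f\ll g$ if $f\le n^{-\varepsilon}g$ for some fixed $\varepsilon>0$ and all large $n$.

If $h$ is piecewise monomial on the base, write $h\succeq n^e$ on the pieces where its exponent is at least $e$. We use the following gap repeatedly: **the set where $h\succeq n^e$ is definable; on it $n^e=O(h)$, and off it $h\ll n^e$.**

The *shape* of a set of sites records how many sites of each coin it contains. An *enumeration* lists its sites in order of coin index. The number of enumerations depends only on the shape. By treating the finitely many shapes separately, we can count sets of bounded size and use them as parameters.

### Thin families

A *family* $H(y)$ is a uniformly definable collection of nonempty sets of sparse sites, of bounded size. Put
$$h(b,U)=\sum_{S\in H(b),\ S\supsetneq U}n^{-\beta(S\setminus U)}.$$
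The family is *small* if $h(b,\emptyset)\ll1$. It is *thin* if $h(b,U)\ll1$ uniformly over all $U$, including $\emptyset$. Its *core* in an expansion is the union of its open members.

Finite unions of thin families are thin. If $H$ is thin and $T$ is a bounded set of sites given by parameters, then
$$H/T=\{S\setminus T:S\in H,\ S\not\subseteq T\}$$
is thin. To see this, group the members $S$ according to $S\cap T$.

**Lemma 6.** *Every small family $H$ has a thin cover: a thin family $H'$ such that every member of $H(b)$ contains a member of $H'(b)$.*

*Proof.* Induct on the maximum size $k$ of a member. Let $G(b)$ consist of the nonempty $U$ with $h(b,U)\succeq1$. These sets have size less than $k$, and
$$\sum_{U\in G(b)}n^{-\beta(U)}=O\Bigl(\sum_Un^{-\beta(U)}h(b,U)\Bigr)=O\bigl(2^kh(b,\emptyset)\bigr)\ll1.$$
So $G$ is small and has a thin cover by induction; it is empty if $k=1$. The members of $H$ that properly contain no member of $G$ form a thin family. Take the union of these two thin families. ∎

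### Patterns

A *pattern* is a definable set $\Omega(y)$ of tuples ω, together with $k$ coin literals in the variables $y,\omega$. We require the sparse literals to be positive, and the $k$ sites to be distinct for each $\omega\in\Omega(b)$.

Let $Z(\omega)$ be the set of these sites. The *cost* of the pattern is the constant $\kappa=\beta(Z(\omega))$. Put $\Omega_U=\{\omega\in\Omega:U\subseteq Z(\omega)\}$. The pattern is *$d$-spread* if
$$|\Omega|=O(n^d)\qquad\text{and}\qquad|\Omega_U|\ll n^{d-\beta(U)}\ \text{ for all }U\neq\emptyset.$$
A tuple ω is *realised* if all its literals hold. Let $N(\Omega)$ count the realised tuples, and let $N^*(\Omega)\ge N(\Omega)$ count the tuples whose sparse literals hold.

A class of expansions is **good** if the following hold on it.

* **(G1)** The core of each thin family has bounded size.
* **(G2)** If Ω is $d$-spread and $|\Omega|\ll n^d$, then $N^*(\Omega)\ll n^{d-\kappa}$.
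* **(G3)** If Ω is $d$-spread and $|\Omega|\sim cn^d$ whenever Ω is nonempty, then $N(\Omega)\approx n^{d-\kappa}$ whenever Ω is nonempty.

Property (G2) implies that, for $d$-spread Ω and uniformly over sites $s$,
$$N^*(\Omega_{\{s\}})\ll n^{d-\kappa}.\tag{1}$$
Indeed, treat $s$ as a parameter, split according to which literal has site $s$, and delete that literal. Each resulting pattern has cost $\kappa-\beta(s)$ and satisfies the hypothesis of (G2) with $d-\beta(s)$ in place of $d$.

**Lemma 7.** *There are events $E_n$, with $\Pr[\xi\in E_n]\to1$, such that the class $\mathcal G$ of all expansions compatible with some $\xi\in E_n$ is good. So is the class $\mathcal G^+\supseteq\mathcal G$ obtained by closing at most $\log n$ sites in a member of $\mathcal G_n$.*

*Proof.* We first show that each single requirement holds whp. There are polynomially many parameter tuples, so it suffices to bound the failure probability at one tuple by an arbitrarily large negative power of $n$.

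Closing sites preserves (G1) and (G2). We therefore check these two in the expansion where $s=(j,a)$ is open exactly when $\xi_s\le p_j^+$.

*(G1).* Let the members have size at most $k$, and let $h\le n^{-\varepsilon}$. If the core has more than $km$ sites, there is a sequence of $m$ open members, none contained in the union $V$ of its predecessors. Grouping by $S\cap V$ gives
$$\sum_{S\in H,\ S\not\subseteq V}n^{-\beta(S\setminus V)}\le2^{km}n^{-\varepsilon}.$$
So the expected number of such sequences is at most $n^{-\varepsilon m+o(1)}$. Take $m$ large.

*(G2).* For every set $V$ of sites,
$$\sum_{\omega\in\Omega}n^{-\beta(Z(\omega)\setminus V)}\le\sum_{U\subseteq V}|\Omega_U|\,n^{\beta(U)-\kappa}.\tag{2}$$
Choose rationals $e<e'<d$ such that $|\Omega_U|\le n^{e-\beta(U)}$ for all $U$, including $\emptyset$. Applying (2) $m$ times gives $\mathbb E(N^*)^m\le n^{m(e-\kappa)+o(1)}$. By Markov's inequality, $N^*\le n^{e'-\kappa}$ except with probability $n^{-m(e'-e)+o(1)}$.

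*(G3).* Let $X^-$ count the tuples realised in every compatible expansion, and let $X^+$ count those realised in some compatible expansion. Then $X^-\le N(\Omega)\le X^+$. Also $\mathbb EX^\pm\approx n^{d-\kappa}$, with the same constant in the sharp case.

Write either variable as $X=\sum_\omega I_\omega$, where $I_\omega$ is a product of independent indicators, one for each site of $Z(\omega)$. Expand $\mathbb E(X-\mathbb EX)^{2m}$. The term indexed by $\omega_1,\dots,\omega_{2m}$ has absolute value at most $n^{-\beta(\bigcup_iZ(\omega_i))+o(1)}$. It vanishes if the intersection graph of the sets $Z(\omega_i)$ has an isolated vertex.

Fix a graph without isolated vertices. It has at most $m$ components. Order each component so that every vertex but the first has an earlier neighbour, and sum over the $\omega_i$ in this order. A first vertex contributes a factor $O(n^{d-\kappa})$. Any other vertex contributes $O(n^{d-\kappa-\varepsilon})$, because only nonempty $U$ then occur in (2). Here $\varepsilon$ is the constant from spreadness and does not depend on $m$. Hence
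$$\mathbb E(X-\mathbb EX)^{2m}\le n^{2m(d-\kappa)-\varepsilon m+o(1)}.$$
So $|X-\mathbb EX|\le n^{d-\kappa-\varepsilon/4}$ except with probability $n^{-\varepsilon m/2+o(1)}$.

These are countably many requirements. Let $E_n$ impose the first $r_n$ of them, where $r_n\to\infty$ sufficiently slowly. Then $\mathcal G$ is good.

Finally, by (1), closing at most $\log n$ sites changes $N(\Omega)$ by $\ll n^{d-\kappa}$ for each $d$-spread Ω. So $\mathcal G^+$ is good too. ∎

## 4. Counting definable sets

Fix a good class and assume non-resonance. The arguments of this section are deterministic until the proof of parts 2 and 3 of Theorem 5.

A *condition* $\chi(u)$ is a conjunction of a base formula, coin literals (the sparse ones positive), and a statement "no member of $F(u)$ is open", where $F$ is a possibly empty thin family. Conditions are first-order and are closed under conjunction.

An *exploration* is a finite decision tree that maintains a tuple $u$, initially the input $b$. It has three kinds of step.

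* **(E1)** Branch on a base formula in $u$.
* **(E2)** Given a definable set $W(u)$ of dense sites of bounded size, append an enumeration of it to $u$. Branch on its shape and on which of its sites are open.
* **(E3)** Given a thin family $H(u)$, append an enumeration of its core to $u$. There is one branch for each shape up to the bound in (G1).

A set $T$ is the core of $H$ exactly when $T$ is a union of members of $H$, $T$ is open, and no member of $H/T$ is open. So for each leaf $\ell$, the statement "a run from $y$ can reach $\ell$ by appending $z$" is a condition $\chi_\ell(y,z)$. Choosing each enumeration uniformly at random shows that there are constants $w_\ell>0$ with
$$\sum_\ell w_\ell\,\#\{z:\chi_\ell(b,z)\}=1.\tag{3}$$

A function $f(b)$ is **resolved** if there is an exploration in which each leaf $\ell$ carries a label "$f=0$" or "$f\approx n^{d_\ell}$", with $d_\ell\in D-\sum_j\mathbb N\beta_j$. The label must be correct whenever $\ell$ can be reached from $b$.

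A finite sum of resolved functions is resolved, by running their explorations in turn. Also, $f$ is resolved if, at each leaf of some exploration, it equals a resolved function of the current tuple.

The next lemma controls the negative part of a condition.

**Lemma 8.** *Let $\Omega(y)$ be a $d$-spread pattern of cost κ. Let $F(y,\omega)$ be a thin family whose members are disjoint from $Z(\omega)$. Some exploration produces a set $C$ of open sparse sites with the following property: for all but $\ll n^{d-\kappa}$ realised tuples ω, every open member of $F(b,\omega)$ is contained in $C$.*

*Proof.* Let $r$ bound the size of the members of $F$. We construct $\emptyset=C_0\subseteq\dots\subseteq C_r=C$.

In round $i$, consider separately each shape of a set $S\in F(b,\omega)/C_{i-1}$, and let $\mu=\beta(S)$. Let Λ be the pattern of pairs consisting of $\omega\in\Omega$ and an enumeration of such an $S$. Its literals say that ω is realised and $S$ is open, so its cost is $\kappa+\mu$. Since $F/C_{i-1}$ is thin, $|\Lambda|\ll n^{d+\mu}$. Choose $e<d+\mu$ with $|\Lambda|\ll n^e$.

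Call a nonempty set $U$ of sparse sites *heavy* if $|\Lambda_U|\succeq n^{e-\beta(U)}$. The heavy sets form a small family, because
$$\sum_{U\text{ heavy}}n^{-\beta(U)}=O\Bigl(n^{-e}\sum_U|\Lambda_U|\Bigr)=O(n^{-e}|\Lambda|)\ll1.$$
Explore the core of a thin cover of this family. Let $C_i$ be the union of $C_{i-1}$ and these cores, over all shapes.

Let $\Lambda'$ consist of the elements of Λ whose sites contain no heavy set. This pattern is $e$-spread. Indeed, deleting the dense sites from a set $U$ can only enlarge $\Lambda'_U$ and does not change $\beta(U)$. If the remaining set is nonempty, use the definition of heavy. If it is empty, use $|\Lambda|\ll n^e$. By (G2),
$$N(\Lambda')\ll n^{e-\kappa-\mu}\le n^{d-\kappa}.$$
Every realised element of $\Lambda\setminus\Lambda'$ contains an open heavy set, so it has a site in $C_i$.

Call a realised ω *exceptional* if it occurs in a realised element of some $\Lambda'$, or if $Z(\omega)$ meets $C_r$. By the last estimate and (1), there are $\ll n^{d-\kappa}$ exceptional tuples.

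Let ω be realised and not exceptional, and let $S_0\in F(b,\omega)$ be open. If $S_0\not\subseteq C_{i-1}$, then $(\omega,S_0\setminus C_{i-1})$ gives a realised element of some $\Lambda\setminus\Lambda'$ in round $i$. So $S_0\setminus C_{i-1}$ meets $C_i$. After $r$ rounds, $S_0\subseteq C_r$. ∎

**Proposition 9.** *For every condition $\chi(x,y)$, the function $\#\{x:\chi(x,b)\}$ is resolved.*

*Proof.* Split according to which sites of the literals coincide. Discard contradictory cases and delete repeated literals. It then suffices to resolve
$$f_{\Omega,F}(b)=\#\{\omega\in\Omega(b):\omega\text{ is realised and no member of }F(b,\omega)\text{ is open}\}$$
for a pattern Ω and a thin family $F$.

We use lexicographic induction on $(k,d)$, where $k$ is the number of literals and $d\in D$ satisfies $|\Omega|=O(n^d)$. This is possible because $D$ is well-ordered. The induction hypothesis covers all thin families and all lengths of parameter tuples.

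Delete those ω for which $Z(\omega)$ contains a member of $F(b,\omega)$, and replace $F$ by $F/Z(\omega)$. This does not change $f_{\Omega,F}$. So we may assume that the members of $F$ are disjoint from $Z(\omega)$.

*Step 1: reduction to a spread pattern.* Call a nonempty set $U$ of sites *heavy* if $|\Omega_U|\succeq n^{d-\beta(U)}$. Since $\sum_U|\Omega_U|=2^k|\Omega|$, the number of heavy sets of a given shape with $\beta(U)=\mu$ is $O(n^\mu)$.

In particular, the dense sites $s$ with $\{s\}$ heavy form a bounded definable set $W$.

For a shape consisting of sparse sites, the heavy sets form a definable collection. Its dimension on each piece lies in $D$ and is at most μ. By non-resonance, $\mu\notin D$, so there are $\ll n^\mu$ such sets. (This is the only use of non-resonance.) Thus the heavy sets of sparse sites form a small family.

Explore $W$ and the core of a thin cover of this family, and let $T$ be their union. If ω is realised and $Z(\omega)$ contains a heavy set $U$, then $Z(\omega)$ meets $T$. Indeed, if $U$ has sparse sites, they form an open heavy set. Otherwise each site of $U$ lies in $W$.

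Split Ω according to which of its $k$ sites equal which listed sites of $T$. In a part where some equality holds, the truth value of the corresponding literal is known on the current branch. Either the part contributes nothing, or that literal can be deleted and the induction hypothesis applies.

In the remaining part, $Z(\omega)\cap T=\emptyset$. Discard the tuples whose sites contain a heavy set, since none of them is realised. What is left is a $d$-spread pattern $\Omega'$.

*Step 2: counting.* Apply Lemma 8 to $\Omega'$ and $F$, obtaining $C$. Let $\Omega''$ consist of the $\omega\in\Omega'$ for which no member of $F(b,\omega)$ is contained in $C$. This pattern is $d$-spread and definable from the current tuple. Since $C$ is open, $f_{\Omega',F}=f_{\Omega'',F}$. By Lemma 8,
$$0\le N(\Omega'')-f_{\Omega'',F}\ll n^{d-\kappa}.\tag{4}$$

Branch on the pieces of the function $|\Omega''|$. If $\Omega''$ is empty, the value is 0. If its dimension is less than $d$, apply the induction hypothesis to its restriction to that piece. Otherwise $|\Omega''|\sim cn^d$, and (G3) together with (4) gives $f_{\Omega'',F}\approx n^{d-\kappa}$. ∎

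**Proposition 10.** *Every first-order counting function, and in particular the indicator of every formula, is resolved.*

*Proof.* Let $\mathcal N$ consist of the functions that agree, on the class, with a nonnegative linear combination of counting functions of conditions. It is closed under sums, products and summation over variables. By Proposition 9, all its members are resolved.

We show by induction on $\varphi$ that $1_\varphi$ and $1_{\neg\varphi}$ both lie in $\mathcal N$. We may assume that coins are applied only to variables.

Base formulas and coin literals are conditions. For a negated sparse atom with site $s$, use the thin family $\{\{s\}\}$. Negation is immediate. For conjunction, use
$$1_{\varphi\wedge\psi}=1_\varphi1_\psi,\qquad 1_{\neg(\varphi\wedge\psi)}=1_{\neg\varphi}+1_\varphi1_{\neg\psi}.$$

For $\exists x\,\varphi$, the function $\sum_x1_\varphi$ lies in $\mathcal N$, so some exploration resolves it. In (3), the sum over the leaves with nonzero label equals $1_{\exists x\varphi}$. The sum over the other leaves equals $1_{\neg\exists x\varphi}$. Both sums lie in $\mathcal N$.

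This completes the induction. Summing $1_\varphi$ over variables gives the proposition. ∎

**Proof of Theorem 5.** Take $\mathcal G$ from Lemma 7. Part 1 follows from Proposition 10, with Boolean combinations of the formulas $\exists z\,\chi_\ell(y,z)$ as pieces.

For parts 2 and 3, take an exploration resolving $1_\varphi$. Call a run *quiet* if all its cores are empty. Along a quiet run, only (E2) appends elements. So for fixed $b$, the tuples that can occur in quiet partial runs lie in a bounded set that depends only on $M_n$ and $b$.

At each of these tuples, a given thin family has an open member with probability $o(1)$, because it is small. Hence whp, uniformly in $b$, every run from $b$ is quiet. In that event $\varphi(b)$ is equivalent to
$$\bigvee_\ell\exists z\,\bigl(\psi_\ell(b,z)\wedge\delta_\ell(z)\bigr).\tag{5}$$
Here $\ell$ ranges over the quiet leaves with nonzero label, $\psi_\ell$ is a base formula with boundedly many solutions $z$, and $\delta_\ell$ is a conjunction of dense literals.

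If the envelope is sharp, then whp each of the boundedly many sites $s=(j,a)$ in (5) is open exactly when $\xi_s\le c_j$. Up to $o(1)$, the probability of (5) therefore depends only on the numbers of solutions of the $\psi_\ell$ and the equalities among their coordinates. These data are definable and take finitely many values. This proves part 2.

If there are no dense coins, the tuples $z$ are empty and (5) is a base formula. The same holds for a sentence over pure sets, where for large $n$ no nonempty bounded set of sites is definable without parameters. This proves part 3. ∎

## 5. Networks

### 5.1 Evaluating expressions

A function is *negligible* if it is $O(n^{-K})$ for every $K$. A $[0,1]$-valued function θ is *tame* if, on each of finitely many pieces, each of θ and $1-\theta$ is either negligible or asymptotic to some $cn^d$. Equivalently, each piece is of one of five kinds:
$$\theta\text{ negligible};\quad 1-\theta\text{ negligible};\quad \theta\to c\in(0,1);\quad \theta\sim cn^{-\beta};\quad 1-\theta\sim cn^{-\beta},\tag{6}$$
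where $\beta>0$. Passing from θ to $\theta^{[\tau]}$ preserves the kind and replaces β by $\tau\beta$.

**Lemma 11.** *On a power-law class, weights are piecewise monomial, probability terms are tame, and queries are step functions up to $o(1)$.*

*Suppose also that $V\subseteq\mathbb R$ contains 1 and the dimensions, and is a vector space over a field containing the powers γ used. Then all the resulting exponents lie in $V$.*

*Proof.* We use simultaneous induction. For an aggregation over $x$, split its range into sets $X_i(b)$ according to the pieces of its arguments. Then partition the parameters so that each $X_i$ is empty or has size $\sim a_in^{e_i}$. If $e_i=0$, the size is eventually constant. An empty range gives the value 0.

*Weights.* Sums, products, powers, maxima and minima of finitely many positive monomials are asymptotic to monomials. If $t\sim c_in^{d_i}$ on $X_i$, then its sum over $X_i$ is $\sim a_ic_in^{e_i+d_i}$. The weight $\delta+\varphi$ tends to a positive constant on each piece.

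*Probability terms.* The same rules, with positive powers only, apply when negligible values are allowed, because ranges have polynomial size. Complements are handled without cancellation by the identities
$$1-\frac t{t+t'}=\frac{t'}{t+t'}\quad(t+t'>0),\qquad 1-\operatorname{mean}\theta=\operatorname{mean}(1-\theta),$$
$$1-\max\theta=\min(1-\theta),\qquad 1-\min\theta=\max(1-\theta),$$
$$1-\bigl(\theta\theta'+(1-\theta)\theta''\bigr)=\theta(1-\theta')+(1-\theta)(1-\theta'').$$
In particular, finite products of tame functions are tame.

For noisy-or it now suffices to show that each $\Pi=\prod_{x\in X_i}(1-\theta(x))$ is tame. If $e_i=0$, this is a product of a fixed number of tame factors. If $e_i>0$, there are three cases.

* If θ is negligible, so is $1-\Pi$.
* If θ is bounded away from 0, then Π is negligible.
* If $\theta\sim cn^{-\beta}$ with $\beta>0$, then $-\log\Pi\sim a_icn^{e_i-\beta}$. So Π is negligible if $e_i>\beta$, and $\Pi\to e^{-a_ic}$ if $e_i=\beta$. If $e_i<\beta$, then $1-\Pi\sim a_icn^{e_i-\beta}$.

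*Queries.* On each piece, weights converge in $[0,\infty]$ and probability terms converge in $[0,1]$. This handles the initial cases.

In an aggregation, each argument converges uniformly to a constant on each $X_i$. Maxima and minima therefore converge. If the range is bounded, a continuous aggregation function converges by symmetry and continuity. Otherwise the size of the range tends to infinity and each proportion $|X_i|/\sum_j|X_j|$ converges. The aggregation function then has the same limit along every sequence of structures and parameters in the piece, which gives uniform convergence.

Every operation above keeps the exponents in $V$. ∎

### 5.2 Representing a network by coins

A *representation* of $R_1,\dots,R_i$ consists of pieces $\pi_{hj}(x)$ in the language $L\cup\{R_1,\dots,R_{h-1}\}$, for each $h\le i$. On the piece $\pi_{hj}$, it defines $R_h(x)$ to be one of
$$\text{false},\qquad\text{true},\qquad P_{hj}(x),\qquad\neg P_{hj}(x),$$
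where the $P_{hj}$ are distinct coins. It thus defines a first-order interpretation ρ from coin expansions to expansions by $R_1,\dots,R_i$.

The coins carry information that is invisible in $\rho(A)$. The next lemma shows that this information is not needed to define the pieces.

**Lemma 12.** *Suppose the coins of a representation have a sharp envelope with non-resonant positive exponents. Then $\rho(\mathcal G)$ is a power-law class in the language $L\cup\{R_1,\dots,R_i\}$, with dimensions in $D-\sum\mathbb N\beta_{hj}$.*

*Proof.* Let $f$ be a counting function in this language. By Proposition 10, some exploration resolves $f\circ\rho$ on $\mathcal G^+$.

Let $A\in\mathcal G_n$ and $B=\rho(A)$. Call the site of $P_{hj}(a)$ *hidden* if $B\not\models\pi_{hj}(a)$. By induction on $h$, changing hidden sites does not change $\rho(A)$. Let $A^0$ be $A$ with all hidden sites closed. Then $A^0$ is uniformly first-order definable in $B$.

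Run the exploration from $b$ in $A^0$. This is possible because cores in $A^0$ are contained in the corresponding cores in $A$. Suppose the run reaches the leaf $\ell$.

Form $A'$ from $A$ by closing the hidden sites that lie in a set $W(u)$ used in this run, or in the $A$-core of a family $H(u)$ used in this run. Only boundedly many sites are closed, so $A'\in\mathcal G_n^+$.

The same run is valid in $A'$. The inspected dense sites have the same states in $A'$ and $A^0$. A member of an inspected family is open in either structure exactly when it is open in $A$ and has no hidden site.

Since $\rho(A')=B$, the label of $\ell$ correctly describes $f(B,b)$. The statements "$\ell$ can be reached from $b$ in $A^0$" are first-order in $B$ and cover all $b$. Their Boolean combinations give the required pieces. ∎

**Proof of Theorem 1.** By induction on $i$, we construct:

* a representation ρ of $R_1,\dots,R_i$;
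* a sharp envelope whose positive exponents are the exponents of the first $i$ layers;
* a random coin expansion $A_n$ fitting the envelope, coupled with $B_n$ so that $\rho(A_n)$ equals the first $i$ layers of $B_n$ whp.

For $i=0$ there are no coins. Given stage $i$, Lemmas 11 and 12 show that $\theta=\theta_{i+1}^{[\tau]}$ is tame on $\rho(\mathcal G)$. Consider each of its pieces in (6).

If the piece is whp empty in $B_n$, or θ is negligible on it, define $R_{i+1}$ to be false there. Otherwise, if $1-\theta$ is negligible, define it to be true. By a union bound, whp these definitions make no error.

On any other piece, let $q=1-\theta$ if the piece is of the last kind in (6), and let $q=\theta$ otherwise. Then $q\sim cn^{-\beta}$ with $\beta\ge0$. The positive β that arise are exactly the exponents of layer $i+1$.

Introduce a coin for this piece. Give it a sharp envelope that, for large $n$, contains $cn^{-\beta}$ and all values of $q$ on the piece over $\rho(\mathcal G_n)$. Use fresh uniform variables for its sites. For $a$ in the piece, open the site $s$ at $a$ exactly when $\xi_s\le q(B_n,a)$. Generate $R_{i+1}(a)$ from the same event, negated if $q=1-\theta$. For $a$ outside the piece, open the site exactly when $\xi_s\le p^-$.

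This gives $R_{i+1}$ its correct conditional law, and the enlarged coin expansion is compatible with ξ whp. The induction is complete. Note that constructing stage $i+1$ used non-resonance only for the first $i$ layers.

At the last stage put $\mathcal K=\rho(\mathcal G)$. Part 1 follows from Lemmas 11 and 12. Part 2 follows from Theorem 5(2), after translating π through ρ.

For part 3, apply ρ to independent coins with probabilities exactly $cn^{-\beta}$. They fit the same envelope, and their image under ρ is generated by a network of the stated form.

Over pure sets, Theorem 5(3) gives the values 0 and 1 for sentences. Also, every base formula has an eventually constant truth value at each fixed tuple. The final assertions follow by applying these facts and part 2 to the pieces of a query. ∎

**Proof of Theorem 2.** We show by induction that all exponents lie in $\tau\,\Gamma[\tau]$.

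Suppose this holds for the first $i$ layers. A nonempty sum of their exponents is a nonzero element of $\tau\,\Gamma[\tau]$. By transcendence it is not in $\Gamma\supseteq D$. So these layers are non-resonant, and the construction above applies to them.

By Lemma 12, the dimensions of the resulting class lie in $\Gamma[\tau]$. By Lemma 11, so do the exponents of $\theta_{i+1}$ and $1-\theta_{i+1}$. Passing to $\theta_{i+1}^{[\tau]}$ multiplies them by τ, which completes the induction. ∎

## 6. Resonance destroys convergence

**Lemma 13.** *Let $d\ge1$ be an integer. Suppose a network on $[n]$ has a formula $E(x,u)$ with $|x|=1$ and $|u|=d$. Suppose that whp, conditionally on some initial layers, the events $E(a,u)$ are independent with a common probability $(1+o(1))n^{-d}$. Then adding two independent relations of probability $1/2$ produces an oscillating first-order sentence.*

*Proof.* Add relations $Q(x,u,v)$ and $T(x,u,v)$, where $|v|=d$. Their probabilities remain $1/2$ at every temperature. Let $Y_a=\{u:E(a,u)\}$, and call $a$ *special* if $Q(a,u,v)$ holds for all $u,v\in Y_a$.

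Take $n=k!\,2^{k^2+k}$, let $k\to\infty$, and condition on the initial layers. The probability that a given $a$ is special with $|Y_a|=k$ is
$$(1+o(1))^k\,\frac{2^{-k^2}}{k!}.$$
These events are independent for different $a$, and their expected number is $(2+o(1))^k$. So whp one of them occurs.

A union bound over sets of $k+1$ tuples shows that the probability that some special $a$ has $|Y_a|>k$ is at most
$$n\,(1+o(1))^k\,\frac{2^{-(k+1)^2}}{(k+1)!}=o(1).$$
Thus whp the largest $Y_a$ with $a$ special has size exactly $k$. Condition on $E$ and $Q$ with this property.

For special $a,a'$ and a given subset of $Y_a\times Y_{a'}$, the probability that no $T(z,\cdot,\cdot)$ has this subset as its trace is at most
$$(1-2^{-k^2})^n\le e^{-k!\,2^k}.$$
There are at most $n^22^{k^2}=e^{O(k^2)}$ such requirements. So whp, quantifying over $z$ amounts to quantifying over all binary relations between these sets.

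We can therefore express in first-order logic: "there is a special $a$ such that $Y_a$ has a fixed-point-free involution, and $Y_{a'}$ injects into $Y_a$ for every special $a'$." The probability of this sentence tends to 1 along even $k$ and to 0 along odd $k$. ∎

**Proof of Theorem 3.** For part 1, suppose $\beta_1+\dots+\beta_r=d$ is a positive integer, with repetitions allowed. Take independent relations $E_j(x,u)$ with probabilities $n^{-\beta_j}$, and apply Lemma 13 to their conjunction.

For part 2, the minimal polynomial of τ has nonzero constant term. So there are integers $w_0,\dots,w_r$ and $d\ge1$ with
$$\sum_{j=0}^rw_j\tau^{j+1}=d.$$
Put $t_0=n^{-1}$. For $j=1,\dots,r$, introduce a relation $R_j$ of arity $h_j>\tau^j$ with probability term $t_{j-1}/(t_{j-1}+1)$, and define the weight
$$t_j=n^{-h_j}\sum_xR_j(x).$$
At inverse temperature τ, each fact of $R_j$ has conditional probability $t_{j-1}^\tau/(t_{j-1}^\tau+1)$. By induction and Chebyshev's inequality, $t_j\,n^{\tau^j}\to1$ in probability.

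Hence the weight $t=\prod_jt_j^{w_j}$ satisfies $t^\tau n^d\to1$ in probability. Introduce $E(x,u)$ with probability term $t/(t+1)$, and apply Lemma 13. ∎

## 7. Scope

Irrationality of each exponent is not enough for networks. For irrational $\alpha\in(0,1)$, a layer with exponent α has degrees of order $n^{1-\alpha}$. Dividing by a degree creates the exponent $1-\alpha$, and the pair $\{\alpha,1-\alpha\}$ is resonant.

Theorem 3 says that no weaker condition on the set of exponents guarantees convergence. Particular resonant models can still converge, such as $G(n,c/n)$ [ABL]. So can quantifier-free continuous queries on continuous networks [KW24]. Those results, and the $L_p$ concentration statements of [BZ], are not subsumed here.
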